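\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\bf The sharp rigidity range for proper maps from the unit ball to Type IV domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 4$ and $n+1\leq m\leq 2n-1$. We show that a proper holomorphic map from $\B^n$ to the Type IV domain $D^{IV}_m$ is an isometry as soon as it is Lipschitz near one boundary point. Neither $n\ge 4$ nor $m\le 2n-1$ can be relaxed. The method also lowers the regularity in Huang's linearity theorem for maps between balls from $C^2$ to Lipschitz.
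\end{abstract}

\section{Introduction}

This paper determines the dimensions in which properness, together with mild boundary regularity, forces a holomorphic map from the ball to a Type IV classical domain to be an isometry. The model for such results is the theory of maps between balls. After the work of Webster \cite{W} and Faran \cite{Fa}, Huang \cite{Hu1} proved that a proper map $\B^n\to\B^N$ with $N\leq 2n-2$ is equivalent to the linear embedding if it is $C^2$ up to the boundary. Continuity up to the boundary does not suffice \cite{Do}.

For targets of higher rank, Mok \cite{M2} found holomorphic isometries of the ball that are not totally geodesic, so the natural conclusion is isometry rather than linearity. Xiao and Yuan \cite[Theorem 1.1]{XY} obtained this conclusion for maps $\B^n\to D^{IV}_m$ that extend holomorphically across a boundary point, when $n\geq4$ and $n+1\leq m\leq 2n-3$. They suggested that it should hold for all $n\geq 2$ and $m\leq 2n-1$, and they asked how far the boundary regularity can be lowered.

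There has been progress on both questions. Reiter and Son \cite{RS1,RS2} classified the maps for $(n,m)=(2,3)$ and $(3,4)$, and found non-isometric ones in both cases. The regularity theorems of \cite{KLX,X1,GL} allow one to start from finite smoothness, of an order that is $2$ for $m=n+1$ and grows with the codimension. Xiao \cite{X2} extended Huang's lemma and applied it to mapping problems of this kind. As we recall it, that work reaches $m=2n-2$ for sufficiently smooth maps, and we claim no novelty for that case. We know of no earlier rigidity theorem for $m=2n-1$, and of none below $C^2$ regularity.

Let $\omega_{\B^n}$ and $\omega_{D^{IV}_m}$ be the Bergman metrics. A holomorphic map $F$ is an \emph{isometry} if $F^*\omega_{D^{IV}_m}$ is a positive constant multiple of $\omega_{\B^n}$.

\begin{theorem}\label{main}
Let $n\geq 4$ and $n+1\leq m\leq 2n-1$.
\begin{enumerate}
\item (Local version) Let $U$ be an open ball centered at a point of $\partial\B^n$. Let $F:U\cap\B^n\to D^{IV}_m$ be a Lipschitz holomorphic map whose continuous extension sends $U\cap\partial\B^n$ into $\partial D^{IV}_m$. Then $F$ is the restriction of an isometry $\B^n\to D^{IV}_m$, and $F^*\omega_{D^{IV}_m}=\frac{m}{n+1}\omega_{\B^n}$.
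\item (Global version) Every proper holomorphic map $\B^n\to D^{IV}_m$ that is Lipschitz near some boundary point is an isometry, with the same constant.
\end{enumerate}
\end{theorem}

Part 2 applies in particular to algebraic maps, and to maps that are $C^1$ up to an open piece of the sphere. Combined with the known examples recalled in Section 2, it gives the complete list of rigid dimensions.

\begin{corollary}\label{sharp}
Let $n\geq2$ and $m\geq n+1$. The proper holomorphic maps $\B^n\to D^{IV}_m$ that are Lipschitz near some boundary point are all isometries if and only if $n\geq 4$ and $m\leq 2n-1$.
\end{corollary}

The local statement of \cite{XY}, in which $F$ is not assumed to send the ball into the domain, extends to the same range. Put $r(Z)=1-|Z|^2+\frac14|ZZ^t|^2$ for $Z\in\C^m$.

\begin{corollary}\label{twosided}
Let $n\geq4$ and $n+1\leq m\leq 2n-1$. Let $F$ be a germ at $p\in\partial\B^n$ of a holomorphic map to $\C^m$ that sends $\partial\B^n$ into $\partial D^{IV}_m$, with $r\circ F\not\equiv0$. Then $F$ extends to an isometry $\B^n\to D^{IV}_m$.
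\end{corollary}

\begin{remark}
\begin{enumerate}
\item Some regularity is needed. For $m\geq n+2$ there are non-isometric proper maps that are continuous on the closed ball \cite[Example 2.4]{XY}. We do not know whether a H\"older condition suffices in Theorem \ref{main}.
\item For $m=n+1$, the maps in Theorem \ref{main} form the two equivalence classes listed in \cite[Theorem 1.4]{XY}. Thus \cite[Conjecture 2.9]{XY} holds for $n\geq 4$ under the Lipschitz assumption. We do not treat it without that assumption.
\end{enumerate}
\end{remark}

The analytic part of the proof applies equally to maps between balls.

\begin{proposition}\label{balls}
Let $3\leq n\leq N\leq 2n-2$. A proper holomorphic map $\B^n\to\B^N$ that is Lipschitz near some boundary point equals $z\mapsto(z,0)$ up to automorphisms.
\end{proposition}

As in \cite{XY}, we regard $D^{IV}_m$ as a submanifold of an indefinite hyperbolic space. This alone cannot give Theorem \ref{main}, because for $m=2n-1$ the ambient space receives non-isometric maps, such as the Whitney map. We therefore also use the quadric that contains $D^{IV}_m$, and its real structure.

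There are three steps. First, an integration by parts of the kind familiar from \cite{FS} shows that a Lipschitz CR map has a square integrable second fundamental form, which satisfies the Gauss equation (cf.\ \cite{W,Hu1}) almost everywhere. This leaves three algebraic possibilities. Second, a uniqueness theorem carries these to the interior, where the map can be differentiated freely. Third, projective differential geometry and the real structure dispose of each possibility.

Several ingredients have known counterparts for smoother maps. The rank of the form $a$ in Proposition \ref{types} is Huang's geometric rank, and the ruling found in Section 4.3 is an analogue of his partial linearity theorem \cite{Hu2}. Geometric rank zero is studied in \cite{HLTX,RS2} for maps holomorphic across the boundary. The use of hyperplanes and orthogonality in Section 4.4 follows ideas of \cite{Fa,Fo,GN}.

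\section{Preliminaries and Some Examples}

The domain $D^{IV}_m=\{Z\in\C^m: |Z|^2<2,\ r(Z)>0\}$ is the unit ball of a norm $\|\cdot\|$, and
$$\omega_{D^{IV}_m}=-m\,i\partial\bar\partial\log r,\qquad \omega_{\B^n}=-(n+1)\,i\partial\bar\partial\log(1-|z|^2).$$
On $\partial D^{IV}_m$ we have $|ZZ^t|<2$ if and only if $|Z|^2<2$, and $dr\neq0$ at such points. We shall use Mok's extension theorem \cite{M1}: a germ of holomorphic isometry between bounded symmetric domains, for the Bergman metrics up to a constant, extends to a proper holomorphic isometric embedding.

On $V=\C^{m+2}$ consider the forms
$$(x,y)=\sum_{j=1}^m x_jy_j-x_{m+1}y_{m+1}-x_{m+2}y_{m+2},\qquad \la x,y\ra=(x,\bar y).$$
The Hermitian form has signature $(m,2)$. The words \emph{positive}, \emph{negative}, \emph{null}, \emph{orthogonal} and the symbol $\perp$ always refer to a Hermitian form. A subspace is \emph{isotropic} if the bilinear form vanishes on it. Thus $I$ is isotropic if and only if $I\perp\bar I$. We lift a map $F$ with values in $\C^m$ to
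$$X=\Big(F,\ \frac{1+h}{\sqrt2},\ \frac{1-h}{i\sqrt2}\Big),\qquad h=\tfrac12FF^t .$$
Then
\begin{equation}\label{lift}
(X,X)=0,\qquad K:=\la X,X\ra=-r\circ F,\qquad X_{m+1}+iX_{m+2}=\sqrt2,
\end{equation}
and $X,\bar X$ are linearly independent wherever $|h|\neq1$.

The symbols $Y_\xi,Y_{\xi\eta},\dots$ denote the first, second, \dots\ differentials of a holomorphic map $Y$, evaluated on vectors $\xi,\eta,\dots$. We need two classical facts. The first is that a Hermitian form vanishing on an open piece of the null cone of a form of signature $(k,1)$, $k\geq1$, is a multiple of that form. The second is the following.

\begin{lemma}\label{lines}
Let $Y$ be a vector-valued holomorphic map on an open subset of $\C^k$, $k\geq3$, such that $[Y]$ is an immersion into projective space. If $Y_{\xi\xi}\in\spn(Y,Y_\xi)$ for all $\xi$, then $[Y]$ is locally projective linear.
\end{lemma}

\begin{proof}
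By polarization, $Y_{\xi\eta}=\ell(\xi)Y_\eta+\ell(\eta)Y_\xi+c(\xi,\eta)Y$ for a one-form $\ell$. For independent constant vectors $\xi,\eta,\tau$, compare the coefficients of $Y_\eta$ in $Y_{\xi\eta\tau}=Y_{\tau\eta\xi}$. This gives $d\ell=0$. After multiplying $Y$ by a function we have $\ell=0$, and the same symmetry then gives $c=0$.
\end{proof}

An isometry with $F(0)=0$ satisfies $r\circ F=(1-|z|^2)^\kappa$ for a constant $\kappa$. Hence the following proper maps are not isometries.

\begin{example}[\cite{XY}]\label{ex1}
Let $G=(z_1,\dots,z_{n-1},z_1z_n,\dots,z_n^2)$ be the Whitney map. The algebraic map $F=(G,1-\sqrt{1-GG^t}):\B^n\to D^{IV}_{2n}$ has $r\circ F=(1-|z|^2)(1+|z_n|^2)$.
\end{example}

\begin{example}[\cite{RS1,RS2}]\label{ex2}
The map
$$F=\Big(\sqrt2z_1,\ \sqrt2z_2z_3,\ \frac{z_2^2-z_3^2}{\sqrt2},\ \frac{i(z_2^2+z_3^2)}{\sqrt2}\Big):\B^3\to D^{IV}_4$$
has $r\circ F=(1-|z|^2)(1-|z_1|^2+|z_2|^2+|z_3|^2)$. Its last three components define a map $\B^2\to D^{IV}_3$ with $r\circ F=1-|z|^4$.
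\end{example}

Appending zero components gives examples for all larger $m$. So Corollary \ref{sharp} follows from Theorem \ref{main}.

\section{On Lipschitz CR maps from $\partial\B^n$ to $\partial D^{IV}_m$}

Let $F$ be as in part 1 of Theorem \ref{main}. We cannot have $|h|=1$ on an open piece of the sphere. Otherwise the maximum principle for $1/h$ on small affine discs attached to that piece would give $|h|\geq1$ at interior points. We therefore move to a boundary point where $|h|<1$. Near its image, $r$ is comparable to $1-\|\cdot\|$. The Hopf lemma for the subharmonic function $\|F\|-1$ then gives $r\circ F\geq c(1-|z|)$ near this point, with $c>0$.

Put $d=n-1$. A Cayley transformation takes the point to the origin of $\C^d\times\C$, and the ball to $\{\rho>0\}$, where $\rho=\operatorname{Im}w-|z|^2$. Let $\Omega$ and $M$ be the intersections of $\{\rho>0\}$ and $\{\rho=0\}$ with a small ball about $0$. Then $\Omega$ is convex, $X$ is holomorphic and Lipschitz on $\Omega$, and
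\begin{equation}\label{setup}
K=0\ \text{ and }\ X\wedge\bar X\neq0\ \text{ on }M,\qquad K\leq-c\rho\ \text{ on }\Omega .
\end{equation}
We must show that $\log(-K/\rho)$ is pluriharmonic. By real analyticity, it is enough to do so on some open subset of $\Omega$.

For $v,\zeta\in\C^d$ write $v\cdot\zeta=\sum v_j\zeta_j$ and $v^\zeta=(v,2i\,v\cdot\zeta)\in\C^n$. The hyperplanes $H_\zeta=\{v^\zeta:v\in\C^d\}$ form a dense open set of linear hyperplanes of $\C^n$. The vector fields
$$L_j=\partial_{z_j}+2i\bar z_j\partial_w,\qquad L_v=\sum v_jL_j,\qquad T=\partial_w+\partial_{\bar w}$$
are tangent to the level sets of $\rho$. They commute with one another, and $[\bar L_u,L_v]=2i(v\cdot\bar u)T$. The vector $L_v^kX$ is the $k$-th differential of $X$ evaluated on $v^{\bar z}$; it is holomorphic in $w$ for fixed $z$. For a function $f$ on $\Omega$, put $f^\varepsilon(z,w)=f(z,w+i\varepsilon)$, $(z,w)\in M$. The next lemma is proved in the Appendix.

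\begin{lemma}\label{analysis}
\begin{enumerate}
\item[(i)] As $\varepsilon\to0$, the functions $(X_w)^\varepsilon$ and $(L^\alpha X)^\varepsilon$, $|\alpha|\leq2$, converge in $L^2_{loc}(M)$. For almost every $z$, the limits agree almost everywhere with the nontangential limits in the variable $w$.
\item[(ii)] Let $0<\beta<1$ if $|\alpha|\leq2$, and let $\beta=\frac12$ if $|\alpha|=3$. Near each point of $M$,
$$|L^\alpha X|\leq C\rho^{-\beta},\qquad |\la L^\alpha X,X\ra|\leq C\rho^{1-\beta}.$$
\end{enumerate}
\end{lemma}

Thus $L_vX$ and $L_v^2X$ are defined almost everywhere on $M$. Algebraic relations among them pass to the interior, and to all hyperplanes. For $p\in\Omega$, let $J(p,\zeta)$ be the $2$-jet at $v=0$ of $v\mapsto X(p+v^\zeta)$. On $M$, let $J$ be the corresponding jet $(L^\alpha X)_{|\alpha|\leq 2}$.

\begin{lemma}\label{transfer}
Let $P$ be a holomorphic polynomial on the space of jets. If $P(J)=0$ on a subset of $M$ of positive measure, then $P(J(p,\zeta))=0$ on $\Omega\times\C^d$. Conversely, the latter identity implies $P(J)=0$ almost everywhere on $M$.
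\end{lemma}

\begin{proof}
For a set of $z$ of positive measure, the holomorphic function $w\mapsto P(J((z,w),\bar z))$ has nontangential limit zero on a set of positive length. It vanishes by the Luzin--Privalov theorem. Being real analytic, $P(J((z,w),\bar z))$ then vanishes on $\Omega$. A holomorphic function of $(z,w,\zeta)$ that vanishes for $\zeta=\bar z$ is zero. The converse follows from Lemma \ref{analysis}(i).
\end{proof}

\begin{lemma}\label{gauss}
At almost every point of $M$,
\begin{equation}\label{orth}
\la L_u^jX,L_v^kX\ra=0\qquad\text{whenever } u\cdot\bar v=0\text{ and }0\leq j,k\leq2 .
\end{equation}
Moreover $\la L_uX,L_vX\ra=\mu\,u\cdot\bar v$ for all $u,v$, where $\mu=2i\la X,X_w\ra>0$.
\end{lemma}

\begin{proof}
If $u\cdot\bar v=0$, then $\bar L_uL_v^kX=0$, so $\la L_u^jX,L_v^kX\ra=L_u^j\bar L_v^kK$ on $\Omega$. Restrict this to $\rho=\varepsilon$ and let $\varepsilon\to0$. The left side converges in $L^1_{loc}$ by Lemma \ref{analysis}. The right side tends to zero as a distribution, because $K^\varepsilon\to0$ uniformly. Using a countable dense set of pairs $(u,v)$, we get (\ref{orth}).

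The same limit in
$$L_u\bar L_vK=\la L_uX,L_vX\ra-2i(u\cdot\bar v)\la X,X_w\ra$$
gives the second formula and shows that $\mu$ is real. Finally $\partial_\varepsilon K^\varepsilon\to-\mu$ almost everywhere, so $\mu\geq c$ by (\ref{setup}).
\end{proof}

At such a point, the space
$$\N=\spn(X,L_1X,\dots,L_dX)^\perp/\C X$$
has signature $(m-n,1)$, and $m-n\leq d$. By (\ref{orth}), $L_v^2X$ is orthogonal to $X$, and to $L_uX$ when $u\cdot\bar v=0$. Hence
\begin{equation}\label{phi}
L_v^2X\equiv\varphi(v)\mod \spn(X,L_vX)
\end{equation}
for a quadratic map $\varphi:\C^d\to\N$, and $\la\varphi(u),\varphi(v)\ra=0$ when $u\cdot\bar v=0$.

\begin{proposition}\label{types}
One of the following holds at almost every point of $M$, after a unitary change of $v$ depending on the point.
\begin{enumerate}
\item[(A)] The values of $\varphi$ span a space of dimension at most one.
\item[(B)] $\varphi(v)=v_1\sum_{k=1}^d v_k\varphi_{1k}$, with $\varphi_{11},\dots,\varphi_{1d}$ linearly independent.
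\item[(C)] $(n,m)=(4,7)$ and $\varphi(v)=v_1^2\varphi_{11}+v_1v_2\varphi_{12}+v_2^2\varphi_{22}+v_3^2\varphi_{33}$. The four coefficients form an orthogonal basis of $\N$, with squared norms $a_1,2a_1,a_1,-a_1$, where $a_1>0$.
\end{enumerate}
The same alternative holds at almost all points.
\end{proposition}

\begin{proof}
The polynomial $\la\varphi(u),\varphi(v)\ra$ in $(u,\bar v)$ is divisible by the irreducible polynomial $u\cdot\bar v$. The quotient is a Hermitian form $a$. We may take $a=\sum a_ju_j\bar v_j$ with $a_1\geq\dots\geq a_d$. Write $\varphi(v)=\sum_{j\leq k}v_jv_k\varphi_{jk}$. Comparing coefficients, we see that the $\varphi_{jk}$ are mutually orthogonal, with squared norm $a_j$ if $j=k$ and $a_j+a_k$ if $j<k$. At most $d$ of them are positive, and at most one is negative.

If $a=0$, they span a null subspace of $\N$, and (A) holds.

Suppose $a\geq0$ and $a_1>0$. Then $\varphi_{11},\dots,\varphi_{1d}$ span a maximal positive subspace. The other $\varphi_{jk}$ lie in its negative definite complement and have nonnegative squared norm, so they vanish. This is (B).

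Suppose $a_d<0$. Then $\varphi_{dd}$ is the only negative coefficient, so $a_j\geq-a_d>0$ for $j<d$. The $d(d-1)/2$ vectors $\varphi_{jk}$ with $j\leq k<d$ are therefore positive. Since $d\geq3$, this forces $d=m-n=3$ and $a_1=a_2=-a_3$. The four non-null coefficients span $\N$, so the other two vanish. This is (C).

In the three cases, the span of the $L^\alpha X$ with $|\alpha|\leq2$ has dimension at most $n+1$, exactly $n+d$, and exactly $n+d+1$, respectively. Lemma \ref{transfer}, applied to minors, shows that this dimension is constant almost everywhere.
\end{proof}

We say accordingly that $X$ is of type A, B or C. The following key result is proved in Section 4.

\begin{theorem}\label{key}
If $X$ is of type A or B, then $\log(-K/\rho)$ is pluriharmonic. Type C does not occur.
\end{theorem}

{\bf Proof of Theorem \ref{main} assuming Theorem \ref{key}.} By (\ref{lift}) and Theorem \ref{key}, $F^*\omega_{D^{IV}_m}=\frac m{n+1}\omega_{\B^n}$ on an open set, and hence on $U\cap\B^n$. Mok's extension theorem gives part 1, and part 2 follows from it. \qed

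\medskip

{\bf Proof of Corollary \ref{twosided}.} Suppose $|F|^2=2$ on an open piece of the sphere. Then $|h|=1$ and $\bar F=\bar hF$ there. So $h$ is constant, both $F$ and $\bar F$ are CR, and $F$ is constant. This is excluded. We can therefore center Heisenberg coordinates at a point near $p$ where $|F|^2<2$ and $K=\rho^kG$, with $k\geq1$, $G$ real analytic and $G(0)\neq0$.

At the origin, the matrix $\la X_{z_j},\partial_{z_l}\partial_w^{k-1}X\ra$ is a nonzero multiple of the identity, while $\la X,\partial_{z_l}\partial_w^{k-1}X\ra=0$. Thus $X,X_{z_1},\dots,X_{z_d}$ are independent. If $k\geq2$ they span a null subspace of dimension $n>2$, which is impossible. So $k=1$ and $\la X_{z_j},X_{z_l}\ra=-G(0)\delta_{jl}$. Since $d>2$, we get $G(0)<0$. Hence $F$ maps nearby points of the ball into $D^{IV}_m$, and Theorem \ref{main} applies. \qed

\medskip

{\bf Proof of Proposition \ref{balls}.} Take $X=(F,1)$ in $\C^{N+1}$, with the form of signature $(N,1)$. The Hopf lemma gives $K\leq-c\rho$. Lemmas \ref{analysis}--\ref{gauss} use only the Hermitian form and remain valid. Now $\N$ is positive definite, of dimension $N-n<d$. In the proof of Proposition \ref{types} we thus have $a\geq0$, and $a\neq0$ would give $d$ orthogonal positive vectors. So $a=0$ and $\varphi=0$.

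By (\ref{phi}) and Lemma \ref{transfer}, $X\wedge X_\xi\wedge X_{\xi\xi}=0$ on $\Omega$ for all $\xi$. By Lemma \ref{lines}, $F$ is induced by a linear map $\C^{n+1}\to\C^{N+1}$. This map sends null vectors to null vectors, so it is a multiple of an isometric embedding. Witt's theorem completes the proof. \qed

\section{On the three types of maps}

Since $\mu>0$, the vectors $X,L_1X,\dots,L_dX,X_w$ are independent almost everywhere on $M$. So $[X]$ is an immersion outside a proper analytic subset of $\Omega$. We work near generic points of $\Omega$. For a linear subspace $H\subset\C^n$ put
$$\T_H=\spn\{X,X_\xi:\xi\in H\},\qquad E_H=\T_H+\spn\{X_{\xi\xi}:\xi\in H\},\qquad \T=\T_{\C^n}.$$
Let $\II(\xi,\eta)$ be the class of $X_{\xi\eta}$ in $V/\T$. Let $|\II|$ be the vector space of quadratic forms on $\C^n$ spanned by the components of $\II$. Differentiating $(X,X)=0$ gives $(X_\xi,X)=0$ and
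\begin{equation}\label{q}
q(\xi,\eta):=(X_\xi,X_\eta)=-(X_{\xi\eta},X).
\end{equation}
Thus the form $q(\xi)=q(\xi,\xi)$ belongs to $|\II|$. It is not zero, since otherwise $\T$ would be isotropic of dimension $n+1>\frac12\dim V$.

We lift points of the source to $Z=(1,z,w)\in W=\C^{n+1}$. The space $W$ carries the Hermitian form of signature $(n,1)$ with $\la Z,Z\ra=-\rho$.

\subsection{Maps that are linear along hyperplanes}

Call $X$ \emph{ruled} if a neighborhood of a generic point of $\Omega$ has a holomorphic foliation by pieces of affine hyperplanes, on each of which $[X]$ is projective linear. Let $\nabla$ be the flat connection of $\C^n$. By Lemma \ref{lines}, $X$ is ruled if near generic points there is a holomorphic field of hyperplanes $\D=\ker\theta$ such that
\begin{align}
&X_{\xi\xi}\in\spn(X,X_\xi)&&\text{for all }\xi\in\D,\label{R1}\\
&b(\eta,\xi):=\theta(\nabla_\eta\xi)=0&&\text{for all sections }\xi,\eta\text{ of }\D.\label{R2}
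\end{align}
Indeed, (\ref{R2}) says that $\D$ is integrable with flat leaves. Note that $b$ is a tensor on $\D$, and that (\ref{R1}) implies $X_{\xi\eta}\in\spn(X,X_\xi,X_\eta)$ for $\xi,\eta\in\D$.

\begin{proposition}\label{ruled}
If $X$ is ruled, then $\log(-K/\rho)$ is pluriharmonic.
\end{proposition}

\begin{proof}
Work near a generic point close to $0$. The leaves give hyperplanes $W_t=\ker\lambda(t)\subset W$ of signature $(n-1,1)$, where $t$ lies in a small disc and $[\lambda(t)]$ is nonconstant. They also give injective linear maps $\Phi_t:W_t\to V$, holomorphic in $t$, with $[X]=[\Phi_tZ]$ on the leaf.

By convexity, this equality holds on the whole intersection of the hyperplane with $\Omega$, and then on its nonempty intersection with $M$. So $\Phi_t$ sends an open piece of the null cone of $W_t$ to null vectors. It therefore multiplies the Hermitian form by a factor $A(t,\bar t)>0$. Polarizing in a holomorphic frame of $W_t$, we obtain
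\begin{equation}\label{gram}
\la\Phi_tZ,\Phi_sZ'\ra=A(t,\bar s)\la Z,Z'\ra,\qquad Z\in W_t,\ Z'\in W_s .
\end{equation}
Locally $K=-|g|^2A(t,\bar t)\rho$, where $g$ and $t$ are holomorphic functions. So we are done if the kernel $A$ has rank one. Suppose that its rank is at least two, possibly infinite.

\medskip
{\bf Step 1: $A$ is positive of rank two.} Let $k\in\{2,3\}$ be at most the rank of $A$. Choose $t_1,\dots,t_k$ so that the matrix $(A(t_j,\bar t_l))$ is nonsingular, and use it as a Hermitian form on $\C^k$. The subspace $\bigoplus_j e_j\otimes W_{t_j}$ has codimension $k$ in $\C^k\otimes W$. By (\ref{gram}), the map $e_j\otimes Z\mapsto\Phi_{t_j}Z$ from this subspace to $V$ preserves the Hermitian forms.

If the form on $\C^k$ is not positive definite, then $\C^k\otimes W$ has negative index at least $n+k-1$. The subspace then has negative index at least $n-1>2$, which is impossible. If the form is positive definite and $k=3$, the subspace has positive index at least $3n-3>m$, which is also impossible. Hence $A(t,\bar s)=\la\alpha(t),\alpha(s)\ra$ for a holomorphic map $\alpha$ into Euclidean $\C^2$, with $[\alpha]$ nonconstant.

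\medskip
{\bf Step 2: the hyperplanes form a pencil.} Let $V_0\subset\C^2\otimes W$ be spanned by all $\alpha(t)\otimes W_t$, and let $V_1\subset V$ be spanned by all $\Phi_t(W_t)$. By (\ref{gram}), these spaces are isometric modulo their radicals. Since $\C^2\otimes W$ has positive index $2n>m$, the subspace $V_0$ is proper.

A functional annihilating $V_0$ is a linear map $\sigma:\C^2\to W^*$ with $\sigma(\alpha(t))\in\C\lambda(t)$ for all $t$. Every nonzero such $\sigma$ is injective, because $[\alpha]$ and $[\lambda]$ are nonconstant. So $\sigma$ is determined by $\sigma(\alpha(0))\in\C\lambda(0)$, and $V_0$ is a hyperplane. Fix $\sigma\neq0$.

It follows that $V_0$ has positive index at least $2n-1$. Hence $m=2n-1$, and $V_1$ contains a maximal positive subspace of $V$, so $V_1$ is nondegenerate. There is thus a linear map
$$\Psi:V_0\to V,\qquad \Psi(\alpha(t)\otimes Z)=\Phi_tZ,$$
that preserves the Hermitian forms. Its kernel lies in the line $V_0^\perp$. This line is spanned by a tensor of rank two, because $\sigma$ is injective.

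For $0\neq x\in\C^2$ put $W(x)=\ker\sigma(x)$ and $I(x)=\Psi(x\otimes W(x))$. Then $\dim I(x)=n$. The space $I(x)$ is isotropic when $[x]=[\alpha(t)]$, and hence for all $x$ by analytic continuation.

\medskip
{\bf Step 3: the real structure.} Suppose $W(x)$ contains a negative vector. Then $I(x)$ is nondegenerate, of signature $(n-1,1)$. So there is an orthogonal decomposition
$$V=I(x)\oplus\overline{I(x)}\oplus\C e,\qquad e=\bar e,\quad (e,e)\neq0 .$$
Let $y\neq0$ be orthogonal to $x$. Then $I(y)\subset I(x)^\perp=\overline{I(x)}\oplus\C e$. The isotropic vectors of this space all lie in $\overline{I(x)}$, so $I(y)=\overline{I(x)}$. Therefore $W(y)$ also contains a negative vector.

Now $W(x)$ contains a negative vector exactly when $\sigma(x)$ is positive for the dual form on $W^*$. This is the case for $x=\alpha(0)$. Diagonalize $\la\sigma(x),\sigma(x)\ra$ in an orthonormal basis of $\C^2$. One eigenvalue is positive, and by the previous paragraph so is the other. Thus $\sigma(\C^2)$ is a positive plane, and its annihilator $\bigcap_xW(x)$ contains a negative vector $Z$.

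The plane $\Pi=\Psi(\C^2\otimes Z)$ is negative definite. It is also isotropic, since each of its vectors lies in some $I(x)$. Then $\Pi\oplus\bar\Pi$ is a negative subspace of $V$ of dimension four, a contradiction.
\end{proof}

\subsection{Maps of type A}

By Lemma \ref{transfer} and continuity, $\dim E_H/\T_H\leq1$ for every hyperplane $H$. So any two members of $|\II|$ are linearly dependent on every hyperplane. Since any two vectors lie in a hyperplane, we get $|\II|=\C q$. Locally we can therefore write
$$X_{\xi\xi}=q(\xi)\nu+X_{\Gamma(\xi)}+c(\xi)X,$$
where $\nu\notin\T$, and $\Gamma$ and $c$ are quadratic in $\xi$.

Suppose $q(\xi)=0$. For a generic hyperplane $H$ containing $\xi$ we have $q|_H\neq0$, so $E_H\cap\T=\T_H$. Hence $\Gamma(\xi)\in H$. Varying $H$, we obtain
\begin{equation}\label{cone}
\xi\wedge\Gamma(\xi)=0\qquad\text{whenever }q(\xi)=0 .
\end{equation}

{\bf Case I: $q$ has generic rank one.} Write $q=\theta^2$ and $\D=\ker\theta$. Then (\ref{cone}) is (\ref{R1}), and $\II(\xi,\cdot)=0$ for $\xi\in\D$. Let $\xi,\eta$ be sections of $\D$, and let $\tau$ be a constant vector with $\theta(\tau)\neq0$. Differentiating $X_{\xi\eta}\in\T_\D$ along $\tau$ gives $X_{\xi\eta\tau}\in\T$. Differentiating $X_{\xi\tau}\in\T$ along $\eta$ then gives $\II(\nabla_\eta\xi,\tau)=0$. This is (\ref{R2}). So $X$ is ruled, and Proposition \ref{ruled} applies.

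\medskip
{\bf Case II: $q$ has generic rank at least two.} Now $q$ has no repeated factor. So (\ref{cone}) gives $\xi\wedge\Gamma(\xi)=q(\xi)\omega(\xi)$, where $\omega$ is linear and $\xi\wedge\omega(\xi)=0$. By exactness of the Koszul complex, $\omega(\xi)=\xi\wedge\gamma$ for a vector $\gamma$, and then $\Gamma(\xi)=q(\xi)\gamma+2\ell(\xi)\xi$ for a linear form $\ell$. Absorbing $X_\gamma$ into $\nu$, we have
\begin{equation}\label{structure}
X_{\xi\eta}=q(\xi,\eta)\nu+\ell(\xi)X_\eta+\ell(\eta)X_\xi+c(\xi,\eta)X .
\end{equation}
The symmetry of third derivatives gives
$$q(\xi,\eta)\nu_\tau\equiv q(\tau,\eta)\nu_\xi\mod\spn(X,\nu,X_\xi,X_\eta,X_\tau).$$
Fix $\tau\neq0$. Take $\eta$ generic subject to $q(\tau,\eta)=0$. Then $\eta\notin\ker q$, so for generic $\xi$ the vector $\nu_\tau$ lies in the span above. Since $n\geq4$, varying first $\xi$ and then $\eta$ yields $\nu_\tau\in\spn(X,\nu,X_\tau)$.

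By linearity in $\tau$, there is a function $\kappa$ with $\nu_\tau\equiv\kappa X_\tau$ modulo $X$ and $\nu$. Replace $\nu$ by $\nu-\kappa X$. Then $\nu_\tau\equiv\delta(\tau)X$ modulo $\nu$, for a one-form $\delta$. The identity $\nu_{\tau\xi}=\nu_{\xi\tau}$ gives $\delta(\tau)\xi=\delta(\xi)\tau$, so $\delta=0$. Thus $\nu$ is a multiple of a constant vector $\nu_0$.

Apply Lemma \ref{lines} to $X$ modulo $\nu_0$. We obtain a linear map $\Phi:W\to V$, injective modulo $\nu_0$, such that
$$X=g\,\Phi Z+\psi\,\nu_0 .$$
By analytic continuation this holds on all of $\Omega$, with $g,\psi$ holomorphic and continuous up to $M$.

Choose a generic pair $u,v\in\C^d$ with $u\cdot\bar v=0$. By (\ref{structure}) and Lemma \ref{transfer}, almost everywhere on $M$ the vectors $X,L_uX,L_u^2X$ are independent and their span contains $\nu_0$. The same holds for $v$. The two spans are orthogonal by (\ref{orth}). Hence $\la\nu_0,\nu_0\ra=0$, and the holomorphic function $\la X,\nu_0\ra$ vanishes on $M$, and so on $\Omega$. It follows that $K=|g|^2\la\Phi Z,\Phi Z\ra$. The Hermitian form $\la\Phi Z,\Phi Z\ra$ vanishes on the nonempty open subset of $M$ where $g\neq0$, so it is a constant multiple of $\rho$. This proves Theorem \ref{key} for type A.

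\subsection{Maps of type B}

In case (B), the components of $X\wedge L_1X\wedge\dots\wedge L_dX\wedge L_v^2X$ are quadratic forms in $v$ with a common linear factor. This is a Zariski closed condition on the jet. By Lemma \ref{transfer}, at a generic point of $\Omega$ and for a generic hyperplane $H$,
\begin{equation}\label{B}
X_{\xi\xi}\equiv2\theta_H(\xi)B\xi\mod\T_H,\qquad\xi\in H,
\end{equation}
with $\theta_H\in H^*$ and $B:H\to V/\T_H$ linear. The same lemma gives $\dim E_H/\T_H=d$, so $B$ is injective.

Since $\dim\T/\T_H=1$, the restriction of $|\II|$ to $H$ has dimension at least $d-1\geq2$. All its members are divisible by $\theta_H$. As $H$ is generic, the common zero set of $|\II|$ has a component of codimension one. As $\dim|\II|\geq2$, this component is unique and is a hyperplane $\D=\ker\theta$. It depends holomorphically on the generic point, and we may take $\theta_H=\theta|_H$. By (\ref{B}) and continuity, $X_{\xi\xi}\in\T_H$ for every $\xi\in\D$ and every hyperplane $H$ containing $\xi$. This proves (\ref{R1}).

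Now fix a generic $H$, and let $\xi,\eta$ be independent sections of $\D\cap H$. This bundle has rank $d-1\geq2$. Differentiate $X_{\xi\xi}\in\spn(X,X_\xi)$ along $\eta$, and $X_{\xi\eta}\in\spn(X,X_\xi,X_\eta)$ along $\xi$. Using (\ref{B}), we get modulo $\T_H$
$$X_{\xi\xi\eta}+2b(\eta,\xi)B\xi\equiv0,\qquad X_{\xi\xi\eta}+b(\xi,\xi)B\eta+b(\xi,\eta)B\xi\equiv0 .$$
The vectors $B\xi$ and $B\eta$ are independent, so $b(\xi,\xi)=0$ and $2b(\eta,\xi)=b(\xi,\eta)$. The first relation makes $b$ skew on $\D\cap H$, and the second then makes it zero. Varying $H$ gives (\ref{R2}). So $X$ is ruled, and Proposition \ref{ruled} proves Theorem \ref{key} for type B.

\subsection{Nonexistence of maps of type C}

Assume that $X$ is of type C. Then $d=3$, $\dim V=9$, and the $L^\alpha X$ with $|\alpha|\leq2$ span $X^\perp$ almost everywhere on $M$.

\medskip
{\bf Step 1: $X$ extends holomorphically across a point of $M$.} By Lemma \ref{transfer}, $E_{H_\zeta}(p)$ has dimension $8$ for generic $(p,\zeta)$. Choose eight of the partial derivatives in $J(p,\zeta)$ that generically span it, say $Y_1,\dots,Y_8$. Define a holomorphic map $\Theta(p,\zeta)\in V$ by
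$$(y,\Theta)=\det(Y_1,\dots,Y_8,y),\qquad y\in V.$$
Where $\Theta\neq0$, the vector $\bar\Theta$ spans $E_{H_\zeta}^\perp$.

For $|\alpha|=3$, consider $\det(Y_1,\dots,Y_8,L^\alpha X)$ at $\zeta=\bar z$. Near a point of $M$ we may replace one coordinate functional of $V$ by $\la\cdot,X\ra$. This changes the determinant by a factor bounded away from $0$ and $\infty$. Expand along this coordinate and use Lemma \ref{analysis}(ii), with a small $\beta$ for $Y_1,\dots,Y_8$. Every term is $O(\rho^{1/2-8\beta})$. The determinant is holomorphic in $w$ and tends to zero at $M$. As in Lemma \ref{transfer}, it vanishes identically, and so does its version with arbitrary $\zeta$.

Thus the third derivatives of $X$ along $H_\zeta$ lie in $E_{H_\zeta}$. Consequently $[\Theta(\cdot,\zeta)]$ is constant, where defined, on the intersection of $\Omega$ with each affine hyperplane parallel to $H_\zeta$.

Let $p=(z,w)$ be near $0$ with $\rho(p)<0$. The points $p'=(z',\bar w+2i\,z'\cdot\bar z)$ form a hyperplane parallel to $H_{\bar z}$. It meets $\Omega$, because $\rho(p')=-\rho(p)-|z'-z|^2$. The vector $\overline{\Theta(p',\bar z)}$ is holomorphic in $p$ for fixed $z'$, and its direction does not depend on $z'$. So it defines a meromorphic map $G$ from the side $\{\rho<0\}$ to $\mathbb P(V)$.

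By E.~E.~Levi's theorem, meromorphic functions on the pseudoconcave side of a strictly pseudoconvex hypersurface extend meromorphically across it. Hence $G$ extends to a neighborhood of $0$. Take $z'=z$ and let $p$ tend vertically to $M$. By Lemmas \ref{analysis}(i) and \ref{transfer}, $G=[X]$ almost everywhere on $M$ near $0$. Boundary uniqueness and the normalization in (\ref{lift}) now show that $X$ extends holomorphically across an open piece of $M$.

\medskip
{\bf Step 2: tangent lines are mapped into planes.} Move a point of this piece at which (C) holds to the origin. Multiply $X$ by a positive constant so that $\mu=1$ there. Write $X_v=L_vX(0)$, $X_{vv}=L_v^2X(0)$ and $q(v)=(X_v,X_v)$. Since $X$ is now smooth, (\ref{orth}) holds for all $j$ and $k$.

If $v_3\neq0$, then $u_1,u_2$ are coordinates on $\{u: u\cdot\bar v=0\}$. By (C), the vectors $X,X_u,X_{uu}$ with $u\cdot\bar v=0$ then span a space of dimension six. All $L_v^kX(0)$ lie in its three-dimensional orthogonal complement. The vectors $X,X_v,X_{vv}$ are independent for every $v\neq0$. So, first for $v_3\neq0$ and then by continuity for every $v\neq0$,
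$$X(tv,0)=c_0(t)X+c_1(t)X_v+c_2(t)X_{vv},$$
where $c_1=t+O(t^2)$ and $c_2=t^2/2+O(t^3)$. If $q(v)=0$, then by (\ref{q}) the equation of the quadric reduces to
$$2c_1c_2(X_v,X_{vv})+c_2^2(X_{vv},X_{vv})=0 .$$
Both products must vanish. Therefore
\begin{equation}\label{iso}
\spn(X,X_v,X_{vv})\ \text{ is isotropic whenever }q(v)=0 .
\end{equation}

{\bf Step 3: the contradiction.} The vector $\bar X$ is null and orthogonal to $X$ and to all $X_v$. By (\ref{setup}) it defines a nonzero null vector $f\in\N$. By (\ref{q}),
$$q(v)=-\la\varphi(v),f\ra=q_{11}v_1^2+2q_{12}v_1v_2+q_{22}v_2^2+q_{33}v_3^2 .$$
In the orthogonal basis of (C), the conditions $\la f,f\ra=0$ and $f\neq0$ read
\begin{equation}\label{norm}
|q_{11}|^2+2|q_{12}|^2+|q_{22}|^2=|q_{33}|^2\neq0 .
\end{equation}
In particular, the symmetric matrix of $q$ has operator norm $|q_{33}|$.

The space $R=\spn(X,\bar X)^\perp/\spn(X,\bar X)$ is positive definite of dimension five. It inherits the conjugation and the bilinear form. The classes $x_1,x_2,x_3$ of $L_1X,L_2X,L_3X$ are orthonormal. Their span $S$ has orthogonal complement $\N'=f^\perp/\C f$, where $f^\perp$ is taken in $\N$.

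By the Cauchy--Schwarz inequality, the bilinear form on $S$ has norm at most one. Since $3+3>5$, we have $S\cap\bar S\neq0$, so the norm equals one. Thus $|(x_3,x_3)|=|q_{33}|=1$, which means that $\bar x_3\in\C x_3$. Hence
$$x_3^\perp=\spn(x_1,x_2)\oplus\N'$$
is invariant under conjugation.

Let $\N_+=\spn(\varphi_{11},\varphi_{12},\varphi_{22})$. We have $f^\perp=(\N_+\cap f^\perp)\oplus\C f$, which identifies $\N'$ with the plane $\N_+\cap f^\perp$. Given any $(v_1,v_2)$, choose $v_3$ with $q(v)=0$. Then $\varphi(v)\in f^\perp$. Its class in $\N'$ is the orthogonal projection of
$$v_1^2\varphi_{11}+v_1v_2\varphi_{12}+v_2^2\varphi_{22}$$
to that plane, and this class is isotropic by (\ref{phi}) and (\ref{iso}). The two components of the projection are linearly independent binary quadratic forms, so its values are dense in $\N'$. Therefore $\N'$ is isotropic.

It follows that $\overline{\N'}$ is the orthogonal complement of $\N'$ in $x_3^\perp$, that is, $\overline{\N'}=\spn(x_1,x_2)$. This plane is then isotropic too, so $q_{11}=q_{12}=q_{22}=0$. This contradicts (\ref{norm}), and the proof of Theorem \ref{key} is complete. \qed

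\section*{Appendix}

{\bf Proof of Lemma \ref{analysis}.} All estimates are local near a point of $M$. We begin with the growth bounds. For $p=(z,w)$ we have $\rho(p+v^{\bar z})=\rho(p)-|v|^2$. The Cauchy estimates for the bounded function $X_w$ on $\{|v|^2<\rho(p)\}$ therefore give $|L^\alpha X_w|\leq C\rho^{-|\alpha|/2}$. Integrating vertically from a fixed height, we find
$$L^\alpha X=O(|\log\rho|)\quad(|\alpha|=2),\qquad L^\alpha X=O(\rho^{-1/2})\quad(|\alpha|=3).$$
Derivatives of order at most one are bounded. This proves the first estimate in (ii).

\medskip
We next prove (i). For derivatives of order at most one, it follows from Fatou's theorem on the slices $z=\mathrm{const}$ and bounded convergence. By polarization, it remains to treat $L^2X$, where $L=L_v$ and $|v|=1$.

Let $g$ be a smooth function on an open subset of $M$ with $\bar Lg=0$. Then $\bar LLg=2iTg$ and $\bar LL^2g=4iLTg$. Let $\chi$ be a real cutoff function. Integrating by parts twice, with respect to Lebesgue measure in $(z,\operatorname{Re}w)$, we get
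\begin{align*}
\int\chi^2|L^2g|^2&=-2\int\chi(\bar L\chi)\,L^2g\,\overline{Lg}-4i\int\chi^2\,LTg\,\overline{Lg}\\
&=-2\int\chi(\bar L\chi)\,L^2g\,\overline{Lg}+8i\int\chi(L\chi)\,Tg\,\overline{Lg}+8\int\chi^2|Tg|^2 .
\end{align*}
Hence
$$\|\chi L^2g\|_{L^2}\leq C_\chi\big(\|Lg\|_{L^2(\operatorname{supp}\chi)}+\|Tg\|_{L^2(\operatorname{supp}\chi)}\big).$$
Applied to the components of $X^\varepsilon-X^{\varepsilon'}$, this shows that $(L^2X)^\varepsilon$ converges in $L^2_{loc}$.

For fixed $z$, the holomorphic function $L^2X(z,\cdot)$ has logarithmic growth, so it has a distributional boundary value. By Fubini's theorem along a subsequence, for almost every $z$ this boundary value is the slice of the limit just found, and lies in $L^2_{loc}$. Locally, $L^2X(z,\cdot)$ then differs from the Cauchy integral of a cutoff of its boundary value by a function holomorphic across the line. So it converges nontangentially to its boundary value almost everywhere. This proves (i).

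\medskip
Finally, let $f=\la L^\alpha X,X\ra=L^\alpha K$. Both $f$ and $\partial_{\bar w}f=\la L^\alpha X,X_w\ra$ are $O(\rho^{-\beta})$, and hence locally integrable up to $M$. Since $K^\varepsilon\to0$ uniformly, $f^\varepsilon=L^\alpha K^\varepsilon$ tends to zero as a distribution. Extend $f$ by zero to $\{\rho\leq0\}$. Its distributional derivative $\partial_{\bar w}f$ then has no boundary term, and is the extension by zero of $\la L^\alpha X,X_w\ra$.

On each slice $z=\mathrm{const}$, the integral of $|\partial_{\bar w}f|$ over any small disc of radius $t$ is thus at most $Ct^{2-\beta}$. The Cauchy transform of a compactly supported density with this property is H\"older continuous of order $1-\beta$. To compare its values at $w$ and $w'$, split the integral at distance $2|w-w'|$ from $w$ and sum over dyadic annuli. By the Cauchy--Pompeiu formula, $f(z,\cdot)$ is therefore H\"older of order $1-\beta$, uniformly in $z$. It vanishes for $\rho\leq0$, so $|f|\leq C\rho^{1-\beta}$. \qed

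\begin{thebibliography}{HLTX}

\bibitem[Do]{Do} Dor, A.: {\em Proper holomorphic maps between balls in one co-dimension}, Ark. Mat. 28 (1990), 49--100.

\bibitem[Fa]{Fa} Faran, J.: {\em The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. 24 (1986), 15--17.

\bibitem[FS]{FS} Folland, G. B. and Stein, E. M.: {\em Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974), 429--522.

\bibitem[Fo]{Fo} Forstneri\v c, F.: {\em Extending proper holomorphic mappings of positive codimension}, Invent. Math. 95 (1989), 31--62.

\bibitem[GN]{GN} Gao, Y. and Ng, S.-C.: {\em Local orthogonal maps and rigidity of holomorphic mappings between real hyperquadrics}, J. Math. Pures Appl. (2023).

\bibitem[GL]{GL} Greilhuber, J. and Lamel, B.: {\em Regularity of CR maps into uniformly pseudoconvex hypersurfaces and applications to proper holomorphic maps}, arXiv:2302.14016.

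\bibitem[Hu1]{Hu1} Huang, X.: {\em On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. 51 (1999), 13--33.

\bibitem[Hu2]{Hu2} Huang, X.: {\em On a semi-rigidity property for holomorphic maps}, Asian J. Math. 7 (2003), 463--492.

\bibitem[HLTX]{HLTX} Huang, X., Lu, J., Tang, X. and Xiao, M.: {\em Boundary characterization of holomorphic isometric embeddings between indefinite hyperbolic spaces}, Adv. Math. 374 (2020).

\bibitem[KLX]{KLX} Kossovskiy, I., Lamel, B. and Xiao, M.: {\em Regularity of CR-mappings of codimension one into Levi-degenerate hypersurfaces}, Comm. Anal. Geom. 29 (2021).

\bibitem[M1]{M1} Mok, N.: {\em Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012), 1617--1656.

\bibitem[M2]{M2} Mok, N.: {\em Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. 144 (2016), 4515--4525.

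\bibitem[RS1]{RS1} Reiter, M. and Son, D. N.: {\em On CR maps from the sphere into the tube over the future light cone}, arXiv:2106.07002.

\bibitem[RS2]{RS2} Reiter, M. and Son, D. N.: {\em On CR maps from the sphere into the tube over the future light cone II: Higher dimensions}, arXiv:2406.16428.

\bibitem[W]{W} Webster, S. M.: {\em On mapping an $n$-ball into an $(n+1)$-ball in complex spaces}, Pacific J. Math. 81 (1979), 267--272.

\bibitem[X1]{X1} Xiao, M.: {\em Regularity of mappings into classical domains}, Math. Ann. 378 (2020).

\bibitem[X2]{X2} Xiao, M.: {\em A theorem on Hermitian rank and mapping problems}, Math. Res. Lett. 30 (2023).

\bibitem[XY]{XY} Xiao, M. and Yuan, Y.: {\em Holomorphic maps from the complex unit ball to Type IV classical domains}, J. Math. Pures Appl. 133 (2020); arXiv:1606.04806. Statement numbers refer to the arXiv version.

\end{thebibliography}
\end{document}
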